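\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\NB}{\mathcal N_B}
\newcommand{\cR}{\mathcal R}
\newcommand{\CC}{\mathrm C_\C}
\newcommand{\dd}{\mathrm d}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Curvature nullity and c-projective mobility]
{Curvature nullity and c-projective mobility\\ via a Schur lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calderbank, Matveev and Rosemann proved that a non-parallel hamiltonian
$2$-form satisfies the extended system of c-projective geometry, with a
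constant $B$, exactly when the curvature has nullity on a dense set. We give a
short proof of this theorem. Its difficult step, the constancy of $B$, is
deduced from a Schur lemma for K\"ahler metrics in which the hamiltonian
$2$-form plays no part. No normal forms or case distinctions are needed. We
also give direct proofs of the explicit description of these metrics and of
the criteria for mobility at least three.
\end{abstract}

\maketitle

\section*{Introduction}

This article applies an old principle of riemannian geometry, Schur's lemma, to
the c-projective equivalence of K\"ahler metrics. This equivalence relation
goes back to Otsuki and Tashiro~\cite{OT}. Domashev and Mike\v s~\cite{DM}
showed that the metrics equivalent to a given one correspond to the
nondegenerate solutions of a linear equation. Apostolov, Calderbank and
Gauduchon~\cite{ACG} later met the same equation as the one defining
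hamiltonian $2$-forms, and classified its solutions locally.

\begin{defn}
On a K\"ahler manifold $(M,g,J)$, let $\Sol(g,J)$ be the space of hermitian
endomorphisms $A$ of $TM$ for which there is a vector field $\Lambda$ with
\begin{equation}\label{eq:real}
\nabla_XA=X^\flat\otimes\Lambda+\Lambda^\flat\otimes X
+JX^\flat\otimes J\Lambda+J\Lambda^\flat\otimes JX
\end{equation}
for all $X$. Its dimension $D(g,J)$ is called the \emph{mobility}.
\end{defn}

Fedorova, Kiosak, Matveev and Rosemann~\cite{FKMR} proved that if
$D(g,J)\geq3$, then \eqref{eq:real} extends to a closed system depending on one
real constant $B$. Calderbank, Matveev and Rosemann~\cite[Theorem~2]{CMR} found
the meaning of this system: a non-parallel solution satisfies it if and only
if, on a dense set, the curvature has nullity relative to constant holomorphic
sectional curvature $-4B$. Our main purpose is to reprove this result, which is
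Theorem~\ref{thm:main} below.

The difficulty is that the nullity condition allows $B$ to vary from point to
point. In~\cite{CMR}, its local constancy is first reduced to the case that $A$
has two eigenvalues. That case splits in two: one part is treated with the
Gray--O'Neill formulae on a K\"ahler quotient, the other with the normal form
of orthotoric surfaces and a functional equation. The local constants are then
matched by an appeal to~\cite[\S2.5]{FKMR}. For alternative proofs, \cite{CMR}
refers to the memoir of Calderbank, Eastwood, Matveev and Neusser, which treats
nullity for indefinite metrics as well~\cite[Chapter~6]{CEMN}. Our detailed
comparisons are with~\cite{CMR} only, and as there, metrics are positive
definite.

The observation behind our proof is that the local constancy of $B$ has nothing
to do with $A$. If $Z$ is a nonvanishing vector field in the nullity, the
second Bianchi identity, evaluated on $Z$ and $JZ$, reads
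$\dd B\wedge\kappa=0$ for a nondegenerate $2$-form $\kappa$. Thus $\dd B=0$
(Lemma~\ref{lem:schur}). When the nullity is the whole tangent bundle, this is
the classical Schur lemma for holomorphic sectional
curvature~\cite[Chapter~IX]{KN}; applying the Bianchi identity to a nullity
field is also classical, see~\cite{Gray,Maltz}. The local constants agree
because $-4B$ is the holomorphic sectional curvature of $\Lambda$, which is a
smooth function on the connected set where $\Lambda\neq0$. These two remarks
replace all of the steps listed above. For the easier implications we
follow~\cite{CMR}, and include the proofs.

Section~\ref{sec:basic} collects the standard consequences of~\eqref{eq:real}.
In Section~\ref{sec:nullity} we prove Theorem~\ref{thm:main}, and then
Theorem~\ref{thm:explicit}, the explicit description of the metrics concerned
\cite[Theorem~3]{CMR}. Our proof of the latter computes only $\nabla\Lambda$,
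and no curvature. In Section~\ref{sec:mobility} we prove the necessary
condition of~\cite{FKMR} and the sufficient condition
of~\cite[Theorem~6]{CMR} for mobility at least three. No result
of~\cite{CEMN,CMR,FKMR} is assumed.

\section{The main equation and hamiltonian $2$-forms}\label{sec:basic}

\subsection{The main equation and the extended system}

Throughout, $(M,g,J)$ is a connected K\"ahler manifold of real dimension
$2m\geq4$, with K\"ahler form $\omega=g(J\cdot,\cdot)$ and curvature
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We regard $TM$ as a complex vector
bundle, with $i$ acting as $J$ and hermitian product
$\langle X,Y\rangle=g(X,Y)+ig(X,JY)$. Traces are complex traces, $T_0$ is the
trace-free part of $T$, and $T$ is \emph{scalar} if $T_0=0$. We write $XY^*$ for
the endomorphism $Z\mapsto\langle Z,Y\rangle X$; it depends linearly on $X$ and
antilinearly on $Y$. Equation~\eqref{eq:real} becomes
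\begin{equation}\label{eq:main}
\nabla_XA=X\Lambda^*+\Lambda X^*.
\end{equation}
Its trace gives $\Lambda=\frac12\grad\tr A$, so $A$ is parallel precisely when
$\Lambda\equiv0$. We put $Q=\nabla\Lambda$. The following facts are
standard~\cite{ACG,DM}.

\begin{lem}\label{lem:basic}
If $A\in\Sol(g,J)$, then $Q$ is hermitian, so that $\Lambda$ is holomorphic, and
\begin{align}
[R(X,Y),A]&=[Q,XY^*-YX^*],\label{eq:ricci}\\
R(X,J\Lambda)&=J\nabla_XQ.\label{eq:killing}
\end{align}
If $A$ is not parallel, then the open set $M_\Lambda=\{\Lambda\neq0\}$ is dense
and connected, and the open set $M_A=\{A_0\neq0\}$ is dense.
\end{lem}

\begin{proof}
Differentiating~\eqref{eq:main} and antisymmetrizing, we get
\[
[R(X,Y),A]=(QX)Y^*+Y(QX)^*-(QY)X^*-X(QY)^*.
\]
Since $R(JX,JY)=R(X,Y)$, the part of this expression which is antilinear in both
$X$ and $Y$ vanishes. That is, $(PX)Y^*=(PY)X^*$, where $P$ is the antilinear
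part of $Q$. Choose $Y\neq0$ with $\langle Y,X\rangle=0$ and evaluate on $Y$ to
get $PX=0$. So $Q$ is complex linear. Being a hessian, it is hermitian, and
\eqref{eq:ricci} follows. Moreover $V=J\Lambda$ is Killing, and
\eqref{eq:killing} is the identity $\nabla_X\nabla V=R(X,V)$ for Killing
fields~\cite{Kostant}.

If $\Lambda\not\equiv0$, its zero set is a proper analytic subset of $M$, so
$M_\Lambda$ is dense and connected. On $M_\Lambda$, the endomorphism
$\nabla_\Lambda A=2\Lambda\Lambda^*$ has rank one and is therefore not scalar.
Hence $A_0$ cannot vanish on a nonempty open set.
\end{proof}

\begin{defn}
For $B\in\R$, the \emph{extended system} consists of~\eqref{eq:main} and
\begin{equation}\label{eq:ext}
\nabla\Lambda=BA+\mu\,\Id,\qquad \dd\mu=2B\Lambda^\flat,
\end{equation}
where $\mu$ is a smooth function. As in~\cite{CMR}, we say that $g$ is $\CC(B)$
if this system has a solution with $\Lambda\not\equiv0$.
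\end{defn}

\subsection{Eigenvalues and the local normal form}\label{sec:normal}

Let $M^0$ be the dense open set on which the number of distinct eigenvalues of
$A\in\Sol(g,J)$ is locally constant. There the eigenvalues and eigenspaces are
smooth. We write $\Lambda_\xi$ for the component of $\Lambda$ in the
$\xi$-eigenspace. The next formula is also known, cf.~\cite{ACG,MR}.

\begin{lem}\label{lem:grad}
On $M^0$, each eigenvalue $\xi$ of $A$ satisfies $\grad\xi=2\Lambda_\xi$.
\end{lem}

\begin{proof}
Take a local unit $\xi$-eigenvector field $V$ such that
$\Lambda_\xi=\langle\Lambda,V\rangle V$ at a given point. At that point,
$\dd\xi(X)=g((\nabla_XA)V,V)=2g(X,\Lambda_\xi)$ by~\eqref{eq:main}.
\end{proof}

The rest of this subsection is not needed for Theorem~\ref{thm:main}.
By~\cite{ACG}, the characteristic polynomial of $A$ has two monic factors. One
has constant coefficients, and its distinct roots $\eta$ are the
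\emph{constant eigenvalues}. The other, $p(t)=\prod_{j=1}^\ell(t-\xi_j)$, has
smooth coefficients on $M$, and its roots are the \emph{nonconstant
eigenvalues}. On a dense open set, the $\xi_j$ are simple eigenvalues of $A$
with independent differentials, and locally
\begin{equation}\label{eq:normal}
g=\sum_\eta p(\eta)g_\eta
+\sum_{j=1}^\ell\frac{\Delta_j}{\Theta_j(\xi_j)}\dd\xi_j^2
+\sum_{j=1}^\ell\frac{\Theta_j(\xi_j)}{\Delta_j}
\Bigl(\sum_{r=1}^\ell\sigma_{r-1}(\hat\xi_j)\theta_r\Bigr)^2.
\end{equation}
Here $\Delta_j=\prod_{k\neq j}(\xi_j-\xi_k)$, the $\Theta_j$ are functions of
one variable, the $g_\eta$ are (up to sign) K\"ahler metrics on the factors of a
base, the $\theta_r$ are connection forms, and $\sigma_{r-1}(\hat\xi_j)$ are the
elementary symmetric functions of the $\xi_k$ with $k\neq j$. All that we use
from~\eqref{eq:normal} is
\begin{equation}\label{eq:length}
|\grad\xi_j|^2=\Theta_j(\xi_j)/\Delta_j.
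\end{equation}
On this set, Lemma~\ref{lem:grad} shows that $\Lambda$ is orthogonal to the
$\eta$-eigenspaces, and is the sum of the nonzero eigenvectors
$\Lambda_j=\frac12\grad\xi_j$.

\section{A Schur lemma for curvature nullity}\label{sec:nullity}

The curvature tensor of constant holomorphic sectional curvature $1$ is given by
\begin{equation}\label{eq:K}
4K(X,Y)=XY^*-YX^*+2g(X,JY)J.
\end{equation}
It is parallel, and replacing $Y$ by $JY$ gives
\begin{equation}\label{eq:KJ}
4K(X,JY)=-J\bigl(XY^*+YX^*+2g(X,Y)\Id\bigr).
\end{equation}

\begin{defn}
Put $\NB=R+4BK$. The \emph{$B$-nullity} $N(B)_x$ at $x\in M$ is the common
kernel of the endomorphisms $\NB(X,Y)$, for $X,Y\in T_xM$.
\end{defn}

The tensor $\NB$ has all the algebraic symmetries of a K\"ahler curvature
tensor. In particular $N(B)_x$ is a complex subspace, and $Z\in N(B)_x$ if and
only if $\NB(X,Z)=0$ for all $X$.

We shall twice use the following fact about a $1$-form $\alpha$ and a
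nondegenerate $2$-form $\kappa$:
\begin{equation}\label{eq:wedge}
\alpha\wedge\kappa=0\quad\Longrightarrow\quad\alpha=0.
\end{equation}
Indeed, if $\alpha\neq0$ then $\kappa=\alpha\wedge\beta$ for some $\beta$, so
$\kappa$ has rank at most $2<2m$.

\begin{lem}[Schur lemma]\label{lem:schur}
On an open subset of $M$, let $B$ be a smooth function and $Z$ a smooth nowhere
vanishing vector field with values in $N(B)$. Then $\dd B=0$.
\end{lem}

\begin{proof}
Differentiate $\NB(X,Y)Z=0$ in the direction $W$ and sum cyclically over
$W,X,Y$. The second Bianchi identity removes $\nabla R$, leaving
\[
\sum_{\mathrm{cyc}}\bigl(4\,\dd B(W)K(X,Y)Z+\NB(X,Y)\nabla_WZ\bigr)=0.
\]
Take the inner product with $JZ$. The second term drops out, because $\NB(X,Y)$
is skew and annihilates $JZ$. Hence $\dd B\wedge\kappa=0$, where
\[
\kappa(X,Y)=4g(K(X,Y)Z,JZ)=4g(K(Z,JZ)X,Y).
\]
By~\eqref{eq:KJ}, $\kappa(X,JX)=-2|\langle X,Z\rangle|^2-2|X|^2|Z|^2<0$ for
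$X\neq0$. So $\kappa$ is nondegenerate, and \eqref{eq:wedge} applies.
\end{proof}

\begin{rem}
The riemannian analogue of this lemma is false: a warped product
$\dd t^2+f(t)^2h$ has nullity relative to a sectional curvature which in general
depends on $t$, see~\cite{GM}. The K\"ahler proof works because $JZ$ lies in the
nullity along with $Z$, and $K$ has positive bisectional curvature.
\end{rem}

The next two lemmas relate nullity to solutions of~\eqref{eq:main}. They rework
Proposition~1 and Lemma~3 of~\cite{CMR}, together with the use made there of the
first Bianchi identity.

\begin{lem}\label{lem:scalar}
Let $A\in\Sol(g,J)$, $x\in M$ and $B\in\R$. Then $Q-BA$ is scalar at $x$ if and
only if $[\NB(X,Y),A]=0$ for all $X,Y\in T_xM$. Both hold if $N(B)_x\neq0$.
\end{lem}

\begin{proof}
Put $T=Q-BA$. By~\eqref{eq:ricci} and~\eqref{eq:K},
\[
[\NB(X,Y),A]=[T,XY^*-YX^*].
\]
It therefore suffices to show that $T$ is scalar if, for some $Z\neq0$, it
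commutes with $XZ^*-ZX^*$ for all $X$. Replacing $X$ by $JX$, we see that $T$
also commutes with $XZ^*+ZX^*$, hence with $XZ^*$. Evaluating on $Z$ gives
$|Z|^2TX=\langle TZ,Z\rangle X$.
\end{proof}

\begin{lem}\label{lem:prolong}
Let $A\in\Sol(g,J)$, and suppose that $Q=BA+\mu\,\Id$ on an open set, with $B$
and $\mu$ smooth. Put $\tau=\dd\mu-2B\Lambda^\flat$. Then
\begin{equation}\label{eq:prolong}
\NB(X,J\Lambda)=J\bigl(\dd B(X)A+\tau(X)\Id\bigr).
\end{equation}
If $\dd B=0$, then $\tau=0$ and $\Lambda\in N(B)$.
\end{lem}

\begin{proof}
By~\eqref{eq:killing} and~\eqref{eq:main},
\[
R(X,J\Lambda)
=J\bigl(\dd B(X)A+B(X\Lambda^*+\Lambda X^*)+\dd\mu(X)\Id\bigr).
\]
Adding $4BK(X,J\Lambda)$ and using~\eqref{eq:KJ} gives~\eqref{eq:prolong}. If
$\dd B=0$, this says that $g(\NB(Y,Z)X,J\Lambda)=\tau(X)\omega(Y,Z)$. The first
Bianchi identity gives $\tau\wedge\omega=0$, so $\tau=0$ by~\eqref{eq:wedge},
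and $\NB(X,J\Lambda)=0$.
\end{proof}

\begin{thm}[{\cite[Theorem~2]{CMR}}]\label{thm:main}
Let $A\in\Sol(g,J)$ be a non-parallel solution on a connected K\"ahler manifold
of real dimension $2m\geq4$. The following conditions are equivalent.
\begin{enumerate}
\item For some constant $B$, every $\NB(X,Y)$ commutes with $A$.
\item For some constant $B$ and smooth function $\mu$, we have
$\nabla\Lambda=BA+\mu\,\Id$.
\item For some constant $B$ and smooth function $\mu$, the extended
system~\eqref{eq:ext} holds.
\item For some constant $B$, we have $\Lambda\in N(B)$ everywhere, that is,
$\NB(X,J\Lambda)=0$ for all $X$.
\item For each $x$ in some dense subset of $M$, there is a number $B(x)\in\R$
with $N(B(x))_x\neq0$.
\item For some constant $B$, the gradient of every smooth eigenvalue of $A$,
defined on any open set, lies in $N(B)$.
\end{enumerate}
When they hold, they do so with one and the same constant $B$, and they hold
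with this constant for every element of $\Sol(g,J)$. In particular $g$ is
$\CC(B)$.
\end{thm}

\begin{proof}
(1)$\Leftrightarrow$(2) is Lemma~\ref{lem:scalar}; the function
$\mu=\frac1m\tr(Q-BA)$ is automatically smooth. Lemma~\ref{lem:prolong} gives
(2)$\Rightarrow$(3) and (2)$\Rightarrow$(4), while (3)$\Rightarrow$(2) is
trivial. Since $M_\Lambda$ is dense, (4)$\Rightarrow$(5).

(5)$\Rightarrow$(2). By Lemma~\ref{lem:scalar}, $Q_0=B(x)A_0$ on the given dense
set. So at the points of this set in $M_A$, the numbers $B(x)$ are the values of
the smooth function $B=\tr(Q_0A_0)/\tr(A_0^2)$, and $Q_0=BA_0$ on $M_A$ by
continuity. Now $N(B)$ is the kernel of a smooth bundle map over $M_A$. Its
dimension is thus locally constant on a dense open subset of $M_A$, and positive
there by~(5). On that subset $N(B)$ has smooth nonvanishing local sections, so
$\dd B=0$ by Lemma~\ref{lem:schur}. By continuity, $\dd B=0$ on $M_A$.

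Lemma~\ref{lem:prolong} now gives $\Lambda\in N(B)$ on $M_A$, whence
\[
-4B=\frac{g(R(\Lambda,J\Lambda)J\Lambda,\Lambda)}{|\Lambda|^4}
\qquad\text{on }M_A\cap M_\Lambda.
\]
The right hand side is smooth on the connected set $M_\Lambda$, and its
differential vanishes on a dense subset, so it is constant. With this constant
value of $B$, the equation $Q_0=BA_0$ holds on a dense set, hence on $M$.

(1) and (4)$\Rightarrow$(6). By (1), $N(B)$ is $A$-invariant. It contains
$\Lambda$, hence each component $\Lambda_\xi$. Lemma~\ref{lem:grad} gives (6) at
the points of $M^0$, and continuity gives it elsewhere.

(6)$\Rightarrow$(4). On the dense set $M^0$ we have
$\Lambda=\frac12\sum_\xi\grad\xi$ by Lemma~\ref{lem:grad}.

None of these implications changes the constant. Finally, let $\tilde A$ be any
solution. As $N(B)\neq0$ on $M_\Lambda$, Lemma~\ref{lem:scalar} and continuity
give (2) for $\tilde A$. The deduction of (1), (3), (4) and (6) from (2) did not
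require the solution to be non-parallel, and (5) does not involve it.
\end{proof}

\begin{cor}\label{cor:everywhere}
If $g$ is $\CC(B)$, then $N(B)_x\neq0$ for every $x\in M$.
\end{cor}

\begin{proof}
Take a convergent subsequence of the unit vectors $\Lambda/|\Lambda|$ along a
sequence in $M_\Lambda$ tending to $x$.
\end{proof}

We next express condition (2) in the normal form~\eqref{eq:normal}. The
polynomial $F$ in the proof comes from~\cite[Proposition~5]{ACG} and~\cite{CMR}.
We differentiate it without assuming the extended system, and so obtain both
directions at once.

\begin{thm}[{\cite[Theorem~3]{CMR}}]\label{thm:explicit}
Let $A\in\Sol(g,J)$ be non-parallel, and write $g$ in the form~\eqref{eq:normal}
on a dense open set. Then $g$ is $\CC(B)$ if and only if all the $\Theta_j$ are
equal to one polynomial
\[
\Theta(t)=4Bt^{\ell+1}+\text{terms of lower degree}
\]
which vanishes at every constant eigenvalue of $A$.
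\end{thm}

\begin{proof}
We work on the dense open set. For real $t\neq\xi_1,\dots,\xi_\ell$, put
\[
W_t=\sum_j\frac{\Lambda_j}{\xi_j-t},\qquad G(t)=\langle W_t,\Lambda\rangle\in\R.
\]
Then $(A-t\,\Id)W_t=\Lambda$ and $\grad p(t)=2p(t)W_t$. For any constant $B$ and
smooth function $\mu$, let $T=Q-BA-\mu\,\Id$ and
\begin{equation}\label{eq:F}
\begin{split}
F(t)&=4p(t)\bigl(Bt+\mu-G(t)\bigr)=4(Bt+\mu)p(t)-2g(\grad p(t),\Lambda)\\
&=4(Bt+\mu)p(t)+\sum_j\Theta_j(\xi_j)\prod_{k\neq j}\frac{t-\xi_k}{\xi_j-\xi_k},
\end{split}
\end{equation}
where the last equality uses~\eqref{eq:length}. Thus $F$ is a polynomial in $t$
with top term $4Bt^{\ell+1}$, and $F(\xi_j)=\Theta_j(\xi_j)$.

If $t$ is not an eigenvalue, then $G(t)=g((A-t\,\Id)^{-1}\Lambda,\Lambda)$. Its
derivative in the direction $X$ is $2g(QX,W_t)-g((\nabla_XA)W_t,W_t)$, so
$\grad G(t)=2QW_t-2G(t)W_t$ by~\eqref{eq:main}. Since
$QW_t=TW_t+B\Lambda+(Bt+\mu)W_t$, it follows that
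\begin{equation}\label{eq:dF}
\grad F(t)=4p(t)\bigl(\grad\mu-2B\Lambda-2TW_t\bigr).
\end{equation}
Next let $Y$ be a local section of the $\eta$-eigenbundle, so that
$\langle Y,\Lambda\rangle=0$. Differentiating $AY=\eta Y$ gives
$(A-\eta\,\Id)\nabla_XY=-\langle Y,X\rangle\Lambda$. Taking the inner product
with $W_\eta$, we find $g(Y,QX)=-g(\nabla_XY,\Lambda)=G(\eta)g(X,Y)$. Hence
$QY=G(\eta)Y$, that is,
\begin{equation}\label{eq:base}
4p(\eta)\,TY=-F(\eta)Y.
\end{equation}

Suppose that $g$ is $\CC(B)$. By Theorem~\ref{thm:main}, $A$
satisfies~\eqref{eq:ext} for some $\mu$. The coefficients of $F$ are smooth on
$M$ by the first line of~\eqref{eq:F}, and so constant by~\eqref{eq:dF}. Also
$F(\eta)=0$ by~\eqref{eq:base}. We may therefore take $\Theta=F$.

Conversely, let $\Theta$ be as stated. Dividing it by $p(t)$ gives a quotient of
the form $4(Bt+\mu)$, which defines a smooth function $\mu$, and the remainder
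is the interpolation sum in~\eqref{eq:F}. So $F=\Theta$. By~\eqref{eq:base}, $T$
vanishes on the $\eta$-eigenspaces. By~\eqref{eq:dF},
$TW_t=\sum_jT\Lambda_j/(\xi_j-t)$ is independent of $t$, so every $T\Lambda_j$
vanishes. As $T$ is complex linear, $T=0$. Thus $Q_0=BA_0$ on a dense set, hence
on $M$, which is condition (2) of Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
In~\cite[Theorem~3]{CMR} the top coefficient is printed as $-4B$. The sign
obtained here agrees with~\cite[Proposition~2]{CMR}, where $B=-1$ and $\Theta$
has top coefficient $-4$.
\end{rem}

\section{Metrics with c-projective mobility $\geq3$}\label{sec:mobility}

Part (i) of the next theorem is due to~\cite{FKMR}, with the conclusion on
nullity from~\cite{CMR}. Its proof follows the outline of~\cite{FKMR}, and the
commutator calculation is modelled on the real projective case~\cite{BKM}. Part
(ii) is~\cite[Theorem~6]{CMR}. We merge the two constructions used there for
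$B=0$ and $B\neq0$; see also~\cite{FKMR,Mikes}.

\begin{thm}\label{thm:mobility}
Let $(M,g,J)$ be connected and K\"ahler, of real dimension $2m\geq4$.
\begin{enumerate}
\item[(i)] If $D(g,J)\geq3$ and some solution is not parallel, then $g$ is
$\CC(B)$ for some $B\in\R$, and $N(B)$ is nonzero at every point.
\item[(ii)] If $g$ is $\CC(B)$ and some $A\in\Sol(g,J)$ has at least two
nonconstant or at least three constant eigenvalues, then $D(g,J)\geq3$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Choose linearly independent solutions $\Id,A,\tilde A$, with $A$ not
parallel.

\emph{First step: $A_0$ and $\tilde A_0$ are pointwise independent on a dense
open set $U$.} Otherwise $\tilde A=fA+h\,\Id$ on some connected open subset of
$M_A$, with $f,h$ smooth. Differentiation gives
\[
\dd f(X)A+\dd h(X)\Id=XL^*+LX^*,\qquad L=\tilde\Lambda-f\Lambda.
\]
Since $m\geq2$, at each point there is an $X\neq0$ with $\langle L,X\rangle=0$
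and $\dd f(X)=0$. Evaluating on $L$ gives $\dd h(X)L=|L|^2X$, which forces
$L=0$. Hence $f$ and $h$ are constant. The solution $\tilde A-fA-h\,\Id$ then
vanishes on an open set. By Lemma~\ref{lem:basic} it is parallel, hence zero, a
contradiction.

\emph{Second step: $Q_0=BA_0$ and $\tilde Q_0=B\tilde A_0$ on $U$, for a smooth
function $B$.} By the K\"ahler symmetries, $R(X,Y)=\cR(XY^*-YX^*)$ for a complex
linear operator $\cR$ on $\operatorname{End}_\C(T_xM)$ which is symmetric for
the form $\tr(uv)$. Equation~\eqref{eq:ricci} says that $[\cR(u),A]=[Q,u]$ for
all $u$, and likewise for $\tilde A$. Therefore
\begin{align*}
\tr\bigl([Q,[\tilde A,u]]\,v\bigr)
&=\tr\bigl(\cR([\tilde A,u])\,[A,v]\bigr)
=\tr\bigl(\cR([A,v])\,[\tilde A,u]\bigr)\\
&=\tr\bigl([\tilde Q,[A,v]]\,u\bigr)
=\tr\bigl([A,[\tilde Q,u]]\,v\bigr),
\end{align*}
so $[Q,[\tilde A,u]]=[A,[\tilde Q,u]]$. Identify the map $u\mapsto aub$ with
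$a\otimes b$, and take the trace-free part in both factors. The result is the
equality of symmetric products $Q_0\odot\tilde A_0=A_0\odot\tilde Q_0$. As $A_0$
and $\tilde A_0$ are independent, unique factorization gives the claim.

\emph{Third step: $\dd B=0$ on $U$.} By the second step, Lemma~\ref{lem:scalar}
and~\eqref{eq:prolong} apply to every constant linear combination of $A$ and
$\tilde A$. Suppose that $\dd B\neq0$ at $x$. Since $\tilde A$ commutes with
$\NB(X,J\Lambda)$, equation~\eqref{eq:prolong} shows that it commutes with $A$
at $x$. By independence, they have at least three joint eigenspaces there. So,
replacing $A$ in this step by a suitable combination, we may assume that it has
at least three eigenvalues at $x$.

Let $X,Y$ be eigenvectors of $A$ with eigenvalues $a\neq b$. The symmetries of
$\NB$ give
\[
g(\NB(X,W)Y,JY)=-g(\NB(W,Y)X,JY)-g(\NB(W,JY)Y,X)=0,
\]
because $\NB$ preserves the eigenspaces. With $W=J\Lambda$, equation
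\eqref{eq:prolong} yields $b\,\dd B(X)+\tau(X)=0$. There are two choices of $b$,
so $\dd B(X)=0$ for every eigenvector $X$, a contradiction.

Lemma~\ref{lem:prolong} now shows that $N(B)\neq0$ on the dense set
$U\cap M_\Lambda$. Theorem~\ref{thm:main} and Corollary~\ref{cor:everywhere}
complete the proof of (i).

(ii) If $A$ is parallel, all its eigenvalues are constant. There are then at
least three, and $\Id,A,A^2$ are independent solutions. Suppose that $A$ is not
parallel. It satisfies~\eqref{eq:ext} by Theorem~\ref{thm:main}, and so
\[
\nabla_X(\Lambda\Lambda^*-BA^2)=XL^*+LX^*,\qquad L=\mu\Lambda-BA\Lambda.
\]
Thus $\Lambda\Lambda^*-BA^2\in\Sol(g,J)$. If $D(g,J)=2$, it follows that
$\Lambda\Lambda^*=q(A)$ for a nonzero polynomial $q$ of degree at most two with
constant coefficients. Then $A$ commutes with $\Lambda\Lambda^*$, so
$\Lambda=\sum_j\Lambda_j$ is an eigenvector and $\ell=1$. Moreover $\Lambda$ is
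orthogonal to each $\eta$-eigenspace, so every constant eigenvalue is a root of
$q$, and there are at most two. This contradicts the hypothesis on $A$.
\end{proof}

\end{document}
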